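\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CO}{\mathcal O}
\newcommand{\CG}{\mathcal G}
\newcommand{\CF}{\mathcal F}
\newcommand{\CN}{\mathcal N}
\newcommand{\RM}{\mathrm M}
\newcommand{\BA}{\mathbb A}
\newcommand{\T}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\title[Regular resolutions of local models]
{Regular resolutions of symplectic and orthogonal local models:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

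\begin{document}

\begin{abstract}
Yang, Zachos and Zhao proved that the local models of maximal parahoric
level attached to the Lagrangian Grassmannians of symplectic and split
even orthogonal groups become regular when their Schubert varieties are
blown up in increasing order. We give a short proof of their theorem,
including the explicit affine charts, which treats both types of groups
together. It starts from the description of the local model as the
closure of its generic fiber, and then uses only linear algebra. It
needs no defining equations for the local model, for its Schubert
varieties, or for the intermediate blow-ups.
\end{abstract}

\maketitle

\section{Introduction}

At a prime where the level is parahoric but not hyperspecial, the
integral model of a Shimura variety is usually singular. Its
singularities are those of a projective scheme, the canonical local
model $\RM^{\rm loc}_{\CG,\mu}$. This scheme depends only on a
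reductive group $G$ over a $p$-adic field, a parahoric model $\CG$ of
$G$, and a minuscule cocharacter $\mu$; see \cite{PZ,SW,AGLR}. A
resolution of the local model can be carried over to the Shimura
variety if it is equivariant. Pappas predicted that such a resolution
always exists (\cite[\S2.12]{Pappas}, \cite[\S8.4]{PRS}).

\begin{conj}\label{conj}
The scheme $\RM^{\rm loc}_{\CG,\mu}$ has a proper $\CG$-equivariant
modification which leaves the generic fiber unchanged, which is
regular, and whose special fiber is a divisor with simple normal
crossings, not necessarily reduced.
\end{conj}

Let $F$ be a $p$-adic field, with $p$ odd. We write $\CO$ for its ring
of integers, $\pi$ for a uniformizer and $k=\CO/\pi$. Consider the pairs
\begin{equation*}\tag{$\dagger$}\label{groups}
\begin{aligned}
 &G=\mathrm{GSp}_{2g},&&\mu=(1^{(g)},0^{(g)});\\
 &G=\mathrm{GSO}_{2g}\text{ (split)},&&
 \mu=(1^{(g)},0^{(g)})\ \text{or}\ (1^{(g-1)},0,1,0^{(g-1)}).
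\end{aligned}
\end{equation*}
The generic fiber of the local model has dimension $N=g(g+1)/2$ in the
first case and $N=g(g-1)/2$ in the second. The purpose of this note is
to give a simpler proof of the main theorem of Yang, Zachos and Zhao
\cite{YZZ}.

\begin{thm}\label{thm:main}
Let $(G,\mu)$ be as in \eqref{groups}, let $\CG$ be a maximal parahoric
model of $G$, and put $\RM=\RM^{\rm loc}_{\CG,\mu}$. The Schubert
varieties of positive codimension in $\RM_k$ are totally ordered by
inclusion, say $S_0\subsetneq\dots\subsetneq S_{s-1}$. Put $Z_0=\RM$,
and for $0\le r<s$ let $Z_{r+1}$ be the blow-up of $Z_r$ along the
strict transform of $S_r$. Then $Z_s$ has a Zariski open cover by
copies of
\begin{equation}\label{eq:chart}
 \Spec\CO[x_0,x_1,\dots,x_N]\big/\bigl(\pi-x_0(x_1\cdots x_s)^2\bigr).
\end{equation}
In particular, $Z_s$ is regular, and its special fiber is a divisor
with simple normal crossings whose components have multiplicity one or
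two. The morphism $Z_s\to\RM$ is a modification as in
Conjecture~\ref{conj}.
\end{thm}

\begin{remark}
(1) The proof in \cite{YZZ} follows defining equations through the
blow-ups, separately for the two groups. In the orthogonal case these
include the spin relations between minors. That proof rests on three
inputs.
\begin{itemize}
\item The equations of $\RM$, which come from the flatness theorems of
G\"ortz \cite{Goertz} and Yang \cite{YangFlat}.
\item The fact that determinantal ideals define the $S_r$ as integral
schemes, together with their dimensions \cite[\S2.2]{YZZ}. For
orthogonal groups the reducedness is obtained in \cite{YangFlat} from a
straightening law and representation theory.
\item The flatness and integrality of a two-parameter family of matrix
schemes \cite[\S2.1]{YZZ}. This is deduced, through a ramified
quadratic extension, from the work on semi-stable models in
\cite{YZZss}.
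\end{itemize}
The proof below neither uses nor reproves any of these.

(2) The sequence of centers is due to Yang, Zachos and Zhao, and so is
the idea of an induction on the size of a matrix in which each step
splits off one square from $\pi$ \cite{YZZ,YZZss}. Our first chart is
the usual one around the worst point \cite{Goertz,YangFlat}. The
description of the Schubert cells by a rank is in
\cite{YangTop,YZZss}; we include a direct proof. Computing blow-ups of
rank loci by Gaussian elimination is classical in the theory of
complete collineations \cite{Vainsencher,Kausz}. See
\cite{Abe,Huruguen} for the symplectic and orthogonal analogues of that
theory, and \cite{Fa97,Fa01}, \cite[\S8]{PRS} for related constructions
for local models.
\end{remark}

The simplification comes from three observations. First, every scheme
in the tower is flat over $\CO$. An affine chart can therefore be
specified by a list of \emph{generators} inside the coordinate ring of
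its generic fiber, and the relations never have to be known. Two charts
are compared by checking that each list is polynomial in the other. For
us this check is the single factorization
\[
 X=x\cdot u\,\diag(1,X',c')\,v^{\T}
\]
of a similitude $X$ with invertible upper left entry $x$, where $u$ and
$v$ are unipotent. Second, the ideal of a Schubert variety matters only
at the moment when it is blown up. By then its strict transform is
locally the zero locus of a matrix, and a test with scalar matrices
shows that this locus is an affine space over $k$. Until that moment it
is enough to follow the rank of a matrix at points. Third, in the
orthogonal case we resolve the closure of \emph{both} families of
Lagrangians. The blow-ups separate the two families, so no spin
condition is needed to tell them apart.

Through the local model diagram, Theorem~\ref{thm:main} yields regular
integral models of the corresponding Shimura varieties, for instance of
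Siegel modular varieties of maximal parahoric level. We refer to
\cite[\S1]{YZZ} for this application.

\section{Local models, their charts and their Schubert varieties}
\label{sec:models}

Put $\eps=-1$ in the symplectic case and $\eps=1$ in the orthogonal
case. Let $H_d$ be the $d\times d$ matrix with ones on the
anti-diagonal and zeros elsewhere. Let $L_d=\CO^{2d}$, with basis
$e_1,\dots,e_{2d}$, carry the form $\langle\ ,\ \rangle$ with Gram
matrix
\[
 J_d=\begin{pmatrix}0&H_d\\ \eps H_d&0\end{pmatrix},
 \qquad J_d^{\T}=J_d^{-1}=\eps J_d.
\]
We also write $L_d$ for any base change of this module, and
``isotropic'' means totally isotropic. A \emph{similitude with
multiplier $c$} is a matrix $X$ with $X^{\T}J_dX=cJ_d$, where $c$ is a
unit. Then $X^{-1}=c^{-1}J_d^{-1}X^{\T}J_d$, and hence also
\begin{equation}\label{eq:transpose}
 XJ_dX^{\T}=cJ_d.
\end{equation}
Any permutation of the $e_j$ which commutes with $j\mapsto2d+1-j$
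becomes an isometry after a change of signs. We call these isometries
\emph{signed permutations}.

\subsection{Unipotent matrices and auxiliary rings}

For $0\le m\le d$, let $U_{d,m}$ be the $\CO$-scheme of matrices
\begin{equation}\label{eq:u}
 u=\begin{pmatrix}
 1_m&0&0\\ B&1_{2d-2m}&0\\ H_mC&-H_mB^{\T}J_{d-m}&1_m
 \end{pmatrix}
 \quad\text{with}\quad C+\eps C^{\T}+B^{\T}J_{d-m}B=0.
\end{equation}
The next lemma recalls the big cell of an isotropic Grassmannian.

\begin{lem}\label{lem:cell}
The scheme $U_{d,m}$ is an affine space over $\CO$, and its points are
isometries of $L_d$. Over any $\CO$-algebra, an isotropic submodule of
$L_d$ which projects isomorphically onto the first $m$ coordinates is
spanned by $ue_1,\dots,ue_m$ for a unique point $u$ of $U_{d,m}$.
\end{lem}

\begin{proof}
The equation in \eqref{eq:u} expresses the entries of $C$ above the
diagonal (on and above it, if $\eps=1$) as polynomials in the other
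entries of $C$ and $B$, which are free. Block multiplication gives
$u^{\T}J_du=J_d$. A submodule projecting isomorphically onto the first
$m$ coordinates is spanned by the columns of a unique matrix with blocks
$1_m,B,H_mC$, and the equation says exactly that it is isotropic.
\end{proof}

For $d,\ell\ge0$ and a $2d\times2d$ matrix of variables $X$, consider
the $F$-algebra
\[
 A_{d,\ell}=F[X,c,x_1,\dots,x_\ell]\big/
 \bigl(X^{\T}J_dX-cJ_d,\ \pi-c\,(x_1\cdots x_\ell)^2\bigr).
\]
In this algebra $c$ and the $x_j$ are units, so $X$ is a similitude.
Let
\[
 R_{d,\ell}\subset A_{d,\ell}
\]
be the \emph{$\CO$-subalgebra generated by} $c$, the $x_j$ and the
entries of $X$, and put $\CN(d,\ell)=\Spec R_{d,\ell}$. Thus
$\CN(d,\ell)$ is the schematic closure of $\Spec A_{d,\ell}$ in affine
space over $\CO$. We need a presentation only when there is no matrix:
\begin{equation}\label{eq:terminal}
 R_{0,\ell}=\CO[c,x_1,\dots,x_\ell]\big/
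 \bigl(\pi-c\,(x_1\cdots x_\ell)^2\bigr).
\end{equation}
Indeed, the relation is linear in $c$ with coprime coefficients, so the
right side is a domain in which $\pi\ne0$.

\subsection{Charts of the local model}

Up to $G(F)$-conjugacy, $\CG$ is the connected stabilizer of a vertex
lattice $\Lambda$, whose form $\psi$ can be written as
\[
 \Lambda=L_{g-s}\oplus L_s,\qquad
 \psi\bigl((a,b),(a',b')\bigr)=\langle a,a'\rangle-\pi\langle b,b'\rangle,
 \qquad 0\le 2s\le g;
\]
see \cite{BT} and \cite[Theorem~1.2]{YangTop}. One may assume $2s\le g$
because similitudes with multiplier $\pi$ exchange the vertices of
types $s$ and $g-s$. Proposition~\ref{prop:schubert} will show that
this $s$ is the integer of Theorem~\ref{thm:main}.

The only fact about local models that we import is their standard
description in these cases; see \cite[\S8]{PZ}, \cite[Lecture~21]{SW},
and \cite[Proposition~3.6]{YangTop} for the orthogonal group.
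\begin{quote}
The scheme $\RM$, with its $\CG$-action, is the schematic closure in
$\Gr(g,\Lambda)$ of the connected component, determined by $\mu$, of
the variety of Lagrangian subspaces of $\Lambda_F$. Its Schubert
varieties are the reduced closures of the $\CG_k$-orbits in $\RM_k$.
\end{quote}
(One usually records a second subspace, in the dual lattice. It is the
annihilator of the first, so it may be omitted.)

Let $\RM'\subset\Gr(g,\Lambda)$ be the schematic closure of the variety
of \emph{all} Lagrangian subspaces of $\Lambda_F$. Every isometry of
$\Lambda$ acts on $\RM'$. In the symplectic case $\RM'=\RM$. In the
orthogonal case $\RM'=\RM\cup\tau\RM$, where $\tau$ is a reflection of
$L_{g-s}$.

The group $\CG$ contains $\mathrm{Sp}(L_{g-s})\times\mathrm{Sp}(L_s)$,
respectively $\mathrm{SO}(L_{g-s})\times\mathrm{SO}(L_s)$. For basis
vectors $a\in L_{g-s}$ and $b\in L_s$, it also contains the
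one-parameter group of Eichler isometries
\begin{equation}\label{eq:eichler}
 y\longmapsto y+\lambda\bigl(\psi(a,y)\,b-\psi(y,b)\,a\bigr),
 \qquad\lambda\in\mathbb G_a.
\end{equation}
Modulo $\pi$ we have $\psi(y,b)=0$. So on the special fiber
\eqref{eq:eichler} adds $\pm\lambda$ times a chosen coordinate of
$L_{g-s}$ to a chosen coordinate of $L_s$. Over $\bar k$ these maps
generate all the \emph{shears} $(y_0,y_1)\mapsto(y_0,y_1+hy_0)$, where
$h\colon L_{g-s}\to L_s$ is linear.

\begin{prop}\label{prop:charts}
The scheme $\RM'$ is covered by open subschemes isomorphic to
$\BA^n_\CO\times\CN(s,0)$, for some $n$, in such a way that
$\CF\cap L_s=\ker X$ at each point $\CF$ of their special fibers.
\end{prop}

\begin{proof}
Put $m=g-2s$. Let $E\subset L_{g-s}$ be spanned by the first $m$ basis
vectors, and $L_s'\simeq L_s$ by the next $2s$. Inside the scheme of
isotropic summands $\CF\subset\Lambda$ of rank $g$, let $\Omega$ be the
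open subscheme where $\CF\to L_s$ is surjective and its kernel
$\CF\cap L_{g-s}$ projects isomorphically onto the first $m$
coordinates. By Lemma~\ref{lem:cell}, this kernel is $uE$ for a unique
$u\in U_{g-s,m}$. Then
\[
 E\subset u^{-1}\CF\subset E^\perp=E\oplus L_s'\oplus L_s,
\]
and $u^{-1}\CF/E$ maps isomorphically to $L_s$. So $u^{-1}\CF$ is the
sum of $E$ and the graph of a unique map $X\colon L_s\to L_s'$. Such a
sum is isotropic if and only if $X^{\T}J_sX=\pi J_s$. Hence
$\Omega\simeq U_{g-s,m}\times\{X^{\T}J_sX=\pi J_s\}$, and
$\CF\cap L_s=\ker X$. Taking the closure of the generic fiber gives
\[
 \RM'\cap\Omega\simeq U_{g-s,m}\times\CN(s,0).
\]

Since $\RM'$ is proper over $\CO$, open sets which cover $\RM'_k$ cover
$\RM'$. It therefore suffices to move each point $\CF$ of $\RM'_k$ into
$\Omega$ by an isometry of $\Lambda$ that fixes $L_s$ pointwise modulo
$\pi$. Write $\CF$ as the column span of a matrix $\binom PQ$ of rank
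$g$, where $Q$ has $2s$ rows. If $\rk Q<2s$, some row of $Q$ is a
combination of the others, and some row of $P$ lies outside the row
span of $Q$, because $2s\le g$. Adding the latter row to the former
raises the rank of $Q$, and is achieved by \eqref{eq:eichler} with
$\lambda=\pm1$. So we may assume that $\CF\to L_s$ is surjective.

Its kernel is an isotropic subspace of $L_{g-s}$ of dimension $m$. It
projects isomorphically onto the $m$ pivot coordinates of an echelon
basis. No two pivots sit in dual positions $j$ and $2(g-s)+1-j$, since
the two basis vectors would then have nonzero pairing. A signed
permutation of $L_{g-s}$ thus moves the pivots to $1,\dots,m$, and
$\CF$ into $\Omega$.
\end{proof}

\subsection{The Schubert varieties and the resolution}

For a point $\CF$ of $\RM'_k$, put
\[
 \rho(\CF)=2s-\dim(\CF\cap L_s).
\]
This function is $\CG_k$-invariant, because $L_s$ is the radical of
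$\psi$ modulo $\pi$. On the charts of Proposition~\ref{prop:charts} it
equals $\rk X$. Let $S_r\subset\RM'_k$ be the closed subset
$\{\rho\le r\}$, with its reduced structure.

\begin{prop}\label{prop:schubert}
For $0\le r<s$, the locus $\{\rho=r\}$ is a single $\CG_k$-orbit, and
its closure is $S_r$. The varieties $S_0,\dots,S_{s-1}$ lie in $\RM_k$,
and they are exactly its Schubert varieties of positive codimension.
\end{prop}

\begin{proof}
We work with $\bar k$-points. Let $\rho(\CF)=r$. Let $\CF_0$ be the
image of $\CF$ in $L_{g-s}$, and let $\CF_1$ be the orthogonal of
$\CF\cap L_s$ in $(L_s,\langle\ ,\ \rangle)$. Their dimensions are
$g-2s+r$ and $r$. The space $\CF_0$ is isotropic because $\CF$ is. On a
chart, $\CF_1$ is the column span of $J_sX^{\T}$, which is isotropic
because $XJ_sX^{\T}=0$ by \eqref{eq:transpose}. Thus $r\le s$, and
neither $\CF_0$ nor $\CF_1$ is Lagrangian if $r<s$.

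Given the pair $(\CF_0,\CF_1)$, the subspace $\CF$ is determined by a
linear map $\CF_0\to L_s/\CF_1^\perp$. So two points with the same pair
differ by a shear. By Witt's theorem, the group $\mathrm{Sp}$ or
$\mathrm{SO}$ is transitive on each connected component of a variety of
isotropic subspaces of fixed dimension, and this variety is connected
if the subspaces are not Lagrangian. Therefore every orbit in
$\{\rho=r\}$ is open in that locus, and for $r<s$ there is at most one.
In particular the orbits with $\rho=s$ are open in $\RM'_k$, and give
no Schubert variety of positive codimension.

The matrices $\diag(z_1,\dots,z_s,\pi/z_s,\dots,\pi/z_1)$ define a
morphism from the flat scheme $\mathbb G_{m,\CO}^s$ to $\CN(s,0)$.
Reducing modulo $\pi$ and taking the closure, we find that $\CN(s,0)$
contains $\diag(z_1,\dots,z_s,0,\dots,0)$ for all $z_j\in\bar k$. So for
$r<s$ the locus $\{\rho=r\}$ is nonempty and meets the closure of
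$\{\rho=r+1\}$. Being an orbit, it lies in that closure. It follows
that $S_r$ is the closure of $\{\rho=r\}$, and that it is nowhere dense
in $\RM'_k$. By flatness $\RM'_k$ and $\RM_k$ have pure dimension $N$,
so $\dim S_r<N$.

It remains to see that $S_r\subset\RM$ in the orthogonal case. As $S_r$
is irreducible, it lies in $\RM$ or in $\tau\RM$. As it is
$\tau$-stable, it lies in both.
\end{proof}

Put $Z'_0=\RM'$, and for $0\le r<s$ let $Z'_{r+1}$ be the blow-up of
$Z'_r$ along the strict transform of $S_r$. The earlier centers lie
over $S_{r-1}$ (with $S_{-1}=\emptyset$), and $S_r$ is integral. So, if
we denote the pullback of $\rho$ again by $\rho$,
\begin{equation}\label{eq:center}
 \text{the center in $Z'_r$ is the reduced closure of $\{\rho=r\}$.}
\end{equation}
The same holds for $Z_r$.

\begin{thm}\label{thm:both}
The scheme $Z'_s$ has a Zariski open cover by copies of
\eqref{eq:chart}.
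\end{thm}

The proof occupies \S\ref{sec:blowups}. We first deduce the main
theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion on Schubert varieties is Proposition~\ref{prop:schubert}.
Since $S_r\subset\RM$, induction and \eqref{eq:center} show that $Z_r$
is a closed subscheme of $Z'_r$, and that the two are blown up along
the same center. The scheme $Z_s$ is integral, and its generic fiber
$\RM_F$ is open in $Z'_s$. Each chart of Theorem~\ref{thm:both} is
integral. If it meets $Z_s$, its generic point therefore lies in
$\RM_F$, and the whole chart lies in $Z_s$. This gives the cover of
$Z_s$.

The scheme \eqref{eq:chart} has smooth generic fiber, and its special
fiber is the divisor $V(x_0)+2V(x_1)+\dots+2V(x_s)$. Any $j\ge1$ of the
divisors $V(x_0),\dots,V(x_s)$ meet in $\BA_k^{N+1-j}$, which is
regular of codimension $j$. So $Z_s$ is regular, and its special fiber
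has simple normal crossings with the stated multiplicities. Finally,
the centers lie in the special fiber, and they are $\CG$-stable by
\eqref{eq:center} and the smoothness of $\CG$. Hence $Z_s\to\RM$ is
projective, equivariant, and an isomorphism over $F$.
\end{proof}

\section{The blow-ups and the proof of Theorem \ref{thm:both}}
\label{sec:blowups}

\subsection{A single blow-up}

Fix $d\ge1$ and $\ell\ge0$, and write $U=U_{d,1}$. The only matrix
computation we need is one step of Gaussian elimination, that is, the
usual factorization of the open Bruhat cell.

\begin{lem}\label{lem:gauss}
Let $c'$ be a unit in an $\CO$-algebra. Over this algebra, the formula
\begin{equation}\label{eq:gauss}
 Y=u\,\diag(1,X',c')\,v^{\T}
\end{equation}
gives a bijection between the similitudes $Y$ of $L_d$ with multiplier
$c'$ and upper left entry $1$, and the triples $(u,v,X')$ where
$u,v\in U$ and $X'$ is a similitude of $L_{d-1}$ with multiplier $c'$.
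Moreover, $c'$ and the entries of $u,v,X'$ are polynomials over $\CO$
in the entries of $Y$.
\end{lem}

\begin{proof}
The right side of \eqref{eq:gauss} is a similitude of the required
kind, and it satisfies $Ye_1=ue_1$ and $Y^{\T}e_1=ve_1$. Conversely,
let $Y$ be given. The vectors $Ye_1$ and $Y^{\T}e_1$ have first
coordinate $1$, and they are isotropic, the second by
\eqref{eq:transpose}. By Lemma~\ref{lem:cell} they equal $ue_1$ and
$ve_1$ for unique $u,v\in U$. The similitude $D=u^{-1}Y(v^{\T})^{-1}$
then satisfies $De_1=D^{\T}e_1=e_1$. Applying $DJ_dD^{\T}=c'J_d$ to
$e_1$ gives $De_{2d}=c'e_{2d}$. So $D$ preserves the span of
$e_1,e_{2d}$ and its orthogonal complement, which means that
$D=\diag(1,X',c')$. By \eqref{eq:u}, the entries of $u$ and $v$ are
polynomials in those of $Y$. The same is true of $D$, since
$\det u=\det v=1$.
\end{proof}

\begin{prop}\label{prop:step}
Let $I\subset R_{d,\ell}$ be the ideal generated by the entries of $X$.
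\begin{enumerate}
\item We have $R_{d,\ell}/I=k[x_1,\dots,x_\ell]$.
\item The blow-up of $\CN(d,\ell)$ along $I$ is covered by copies of
$U\times U\times\CN(d-1,\ell+1)$. Write $u,v,X',c',x_1,\dots,x_{\ell+1}$
for the coordinates on such a copy. The map to $\CN(d,\ell)$ preserves
$x_1,\dots,x_\ell$, and up to signed permutations of the rows and
columns of $X$ it is given by
\begin{equation}\label{eq:step}
 X=x_{\ell+1}\cdot u\,\diag(1,X',c')\,v^{\T},\qquad c=x_{\ell+1}^2c'.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(1) The element $c$ is an entry of $X^{\T}J_dX$. So $c$ and $\pi$ lie
in $I$, and we get a surjection $k[x_1,\dots,x_\ell]\to R_{d,\ell}/I$.
The ring
\[
 \CO[z,x_1,\dots,x_\ell]\big/\bigl(\pi-(zx_1\cdots x_\ell)^2\bigr)
\]
has no $\pi$-torsion, since $\pi$ does not divide the relation. It
therefore receives a homomorphism from $R_{d,\ell}$ with
$X\mapsto z\cdot1_{2d}$, $c\mapsto z^2$ and $x_j\mapsto x_j$. Reducing
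modulo $z$ gives a left inverse to our surjection.

(2) The blow-up is covered by the spectra of the rings
\[
 R_{d,\ell}[I/\xi]\subset R_{d,\ell}[1/\xi]\subset A_{d,\ell}[1/\xi],
\]
where $\xi$ runs over the entries of $X$. Multiplying $X$ on the left
and right by signed permutations gives automorphisms of $R_{d,\ell}$.
So we may assume that $\xi$ is the upper left entry. Put
$x_{\ell+1}=\xi$, $Y=X/\xi$ and $c'=c/\xi^2$. In these coordinates, a
point of $\Spec A_{d,\ell}[1/\xi]$ consists of units
$c',x_1,\dots,x_{\ell+1}$ with $\pi=c'(x_1\cdots x_{\ell+1})^2$, and a
similitude $Y$ with multiplier $c'$ and upper left entry $1$. Hence
Lemma~\ref{lem:gauss} gives an identification of $F$-algebras
\[
 A_{d,\ell}[1/\xi]=\CO[U\times U]\otimes_\CO A_{d-1,\ell+1}.
\]
Inside this algebra, $R_{d,\ell}[I/\xi]$ is generated over $\CO$ by
$x_1,\dots,x_{\ell+1}$ and the entries of $Y$. The subring
$\CO[U\times U]\otimes_\CO R_{d-1,\ell+1}$ is generated by
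$x_1,\dots,x_{\ell+1}$, $c'$ and the entries of $u,v,X'$. By
Lemma~\ref{lem:gauss}, each list is polynomial over $\CO$ in the other.
So the two subrings are equal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:both}}

We show by induction on $r\le s$ that $Z'_r$ is covered by open
subschemes $W\simeq\BA^n_\CO\times\CN(s-r,r)$, with $n$ depending on
$r$, such that at every point of $W_k$
\begin{equation}\label{eq:rank}
 \rho<r\ \text{ if }\ x_1\cdots x_r=0,\qquad
 \rho=r+\rk X\ \text{ if }\ x_1\cdots x_r\ne0.
\end{equation}
For $r=0$ this is Proposition~\ref{prop:charts}.

Let $r<s$, and let $W$ be such a chart. By
Proposition~\ref{prop:step}(1), the closed subscheme $\{X=0\}$ of $W$
is the affine space $\BA_k^{n+r}$. By \eqref{eq:rank}, the locus
$\{\rho=r\}$ in $W$ is the dense open subset $x_1\cdots x_r\ne0$ of
this affine space. So by \eqref{eq:center} the center of the next
blow-up meets $W$ exactly in the subscheme $\{X=0\}$. By
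Proposition~\ref{prop:step}(2), the preimage of $W$ in $Z'_{r+1}$ is
covered by copies of
\[
 \BA^n_\CO\times U\times U\times\CN(s-r-1,r+1),
\]
where $U=U_{s-r,1}$ is an affine space.

We check \eqref{eq:rank} for $r+1$ at a point of the special fiber of a
new chart, using \eqref{eq:step}. If $x_1\cdots x_r=0$, then $\rho<r$.
If $x_1\cdots x_r\ne0$ and $x_{r+1}=0$, then $X=0$ and $\rho=r$. If
$x_1\cdots x_{r+1}\ne0$, the relation $\pi=c'(x_1\cdots x_{r+1})^2$
forces $c'=0$. Then $\rk X=1+\rk X'$, and $\rho=(r+1)+\rk X'$. This
completes the induction.

For $r=s$ the charts are $\BA^n_\CO\times\CN(0,s)$, and comparing the
dimensions of generic fibers gives $n+s=N$. By \eqref{eq:terminal} they
are the schemes \eqref{eq:chart}, with $x_0=c$. \qed

\begin{remark}
In the symplectic case the argument never divides by $2$. So for
$\mathrm{GSp}_{2g}$, the conclusions of Theorem~\ref{thm:main} also
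hold when $p=2$ for the closure of the Lagrangian Grassmannian in
$\Gr(g,\Lambda)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Abe}
T. Abe, \emph{Compactification of the symplectic group via generalized
symplectic isomorphisms}, RIMS K\^oky\^uroku Bessatsu \textbf{B9}
(2008), 1--50.

\bibitem{AGLR}
J. Ansch\"utz, I. Gleason, J. Louren\c{c}o and T. Richarz,
\emph{On the $p$-adic theory of local models}, arXiv:2201.01234.

\bibitem{BT}
F. Bruhat and J. Tits, \emph{Sch\'emas en groupes et immeubles des
groupes classiques sur un corps local. II}, Bull. Soc. Math. France
\textbf{115} (1987), 141--195.

\bibitem{Fa97}
G. Faltings, \emph{Explicit resolution of local singularities of
moduli-spaces}, J. Reine Angew. Math. \textbf{483} (1997), 183--196.

\bibitem{Fa01}
G. Faltings, \emph{Toroidal resolutions for some matrix singularities},
in: Moduli of abelian varieties, Progr. Math. \textbf{195},
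Birkh\"auser, 2001, 157--184.

\bibitem{Goertz}
U. G\"ortz, \emph{On the flatness of local models for the symplectic
group}, Adv. Math. \textbf{176} (2003), 89--115.

\bibitem{Huruguen}
M. Huruguen, \emph{Log homogeneous compactifications of some classical
groups}, Doc. Math. \textbf{20} (2015), 1--35.

\bibitem{Kausz}
I. Kausz, \emph{A modular compactification of the general linear
group}, Doc. Math. \textbf{5} (2000), 553--594.

\bibitem{Pappas}
G. Pappas, \emph{On the arithmetic moduli schemes of PEL Shimura
varieties}, J. Algebraic Geom. \textbf{9} (2000), 577--605.

\bibitem{PRS}
G. Pappas, M. Rapoport and B. Smithling, \emph{Local models of Shimura
varieties, I. Geometry and combinatorics}, in: Handbook of moduli,
Vol.~III, International Press, 2013, 135--217.

\bibitem{PZ}
G. Pappas and X. Zhu, \emph{Local models of Shimura varieties and a
conjecture of Kottwitz}, Invent. Math. \textbf{194} (2013), 147--254.

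\bibitem{SW}
P. Scholze and J. Weinstein, \emph{Berkeley lectures on $p$-adic
geometry}, Ann. of Math. Stud. \textbf{207}, Princeton University
Press, 2020.

\bibitem{Vainsencher}
I. Vainsencher, \emph{Complete collineations and blowing up
determinantal ideals}, Math. Ann. \textbf{267} (1984), 417--432.

\bibitem{YangTop}
J. Yang, \emph{Topological flatness of orthogonal spin local models},
arXiv:2512.16646.

\bibitem{YangFlat}
J. Yang, \emph{On the flatness of spin local models for split even
orthogonal groups}, arXiv:2512.16704.

\bibitem{YZZss}
J. Yang, I. Zachos and Z. Zhao, \emph{On semi-stable integral models
for Shimura varieties}, arXiv:2608.07105.

\bibitem{YZZ}
J. Yang, I. Zachos and Z. Zhao, \emph{Regular integral models of
Shimura varieties and a conjecture of Pappas}, arXiv:2610.09475.

\end{thebibliography}

\end{document}
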